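\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\leg}[2]{\Bigl(\frac{#1}{#2}\Bigr)}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tam}{Tam}
\newcommand{\Brsub}{\Br_{\mathrm{sub}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\title{Soluble conics with polynomial coefficients:\\ a short proof using largest prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\textbf{Abstract:} Let $F_0,F_1,F_2$ be integral forms of equal degree that satisfy Birch's condition. Da Silva obtained the asymptotic formula predicted by Loughran, Rome and Sofos for the number of $\bm x\in\PP^n(\Q)$ of bounded height such that the conic $F_0(\bm x)y_0^2+F_1(\bm x)y_1^2=F_2(\bm x)y_2^2$ has a rational point. We give a short proof of this theorem. By Hilbert reciprocity, we may ignore the local condition at the largest prime factor of the first coefficient. Summing over the largest prime factor of each coefficient in turn then replaces every other local condition by its mean. What remains is the mean value of a multiplicative function, and its Euler factors are the local densities by construction.

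\tableofcontents

\section*{Notation}
\begin{itemize}
\item The letters $p$ and $\ell$ denote primes, and $v$ denotes a place of $\Q$. The largest prime factor of a non-zero integer $m$ is $P^+(m)$, with $P^+(\pm1)=1$. We put $\mathrm e(x)=\exp(2\pi i x)$.
\item The function $\tau_z$ is defined by $\zeta(s)^z=\sum_m\tau_z(m)m^{-s}$, and $\tau=\tau_2$ is the divisor function.
\item We put $\mathcal O_\infty=[-1,1]$, $\mathcal O_p=\Z_p$ and $\widehat\Z=\prod_p\Z_p$. In every dimension $k$, $\mu_\infty$ is Lebesgue measure and $\mu_p$ is the Haar measure giving mass $1$ to $\Z_p^k$.
\item For a field $K$ and $\bm t\in K^3$, we put $\vartheta_K(\bm t)=1$ if $t_0t_1t_2\neq0$ and the conic $t_0y_0^2+t_1y_1^2=t_2y_2^2$ has a $K$-point. Otherwise we put $\vartheta_K(\bm t)=0$. We abbreviate $\vartheta_{\Q_v}$ to $\vartheta_v$.
\item For $j\in\{0,1,2\}$, the triple $u\cdot_j\bm t$ is obtained from $\bm t$ by multiplying the coordinate $t_j$ by $u$.
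\item A \emph{box} is a product $\mathcal K=I_0\times I_1\times I_2$ of bounded real intervals, none of which contains $0$.
\end{itemize}

\section{Introduction}

\paragraph{The counting problem.}
Let $F_0,F_1,F_2\in\Z[X_0,\dots,X_n]$ be forms of degree $d\geqslant1$. Let $Y\subset\PP^2\times\PP^n$ be the hypersurface
\[F_0(\bm x)y_0^2+F_1(\bm x)y_1^2=F_2(\bm x)y_2^2,\]
and let $\pi_{\bm F}:Y\to\PP^n$ be the second projection. A point of $\PP^n(\Q)$ with coprime integer coordinates has anticanonical height $H(\bm x)=\max_i|x_i|^{n+1}$. We wish to estimate
\[N(\pi_{\bm F},B):=\#\{\bm x\in\pi_{\bm F}(Y(\Q)):H(\bm x)\leqslant B\}.\]
Conics satisfy the Hasse principle, so this also counts the everywhere locally soluble fibres.

\paragraph{The conjecture and earlier work.}
Loughran and Smeets \cite{LS} predict the order of magnitude $B/(\log B)^{\Delta}$, with $\Delta=\sum_D(1-\delta_D)$. Here $D$ runs over the codimension one points of $\PP^n$, and $\delta_D$ is the proportion of Galois elements that fix some geometric component of multiplicity one of the fibre over $D$. Over the base $\PP^n$, the leading constant proposed by Loughran, Rome and Sofos \cite[conj.~3.8]{LRS} is
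\begin{equation}\label{LRS}
c_{\mathrm{LRS}}(\pi_{\bm F})=\frac{\#\bigl(\Brsub(\PP^n,\pi_{\bm F})/\Br\Q\bigr)\cdot\Tam(\pi_{\bm F})}{n+1}\prod_D\frac1{\Gamma(\delta_D)}\Bigl(\frac{n+1}{\deg D}\Bigr)^{1-\delta_D}.
\end{equation}
In this formula $1/(n+1)$ is the effective cone constant and $(n+1)/\deg D$ is the modified Fujita invariant. The subordinate Brauer group $\Brsub(\PP^n,\pi_{\bm F})$ consists of the classes in $\Br\Q(\PP^n)$ whose pull-back is unramified along the multiplicity one components of the fibre over every $D$. Finally, $\Tam(\pi_{\bm F})$ is the modified Tamagawa volume \cite[(3.3)--(3.5)]{LRS} of the set of adelic points that lie under smooth soluble fibres and are orthogonal to this group.

The basic case is $n=2$ and $F_i=X_i$. There Serre \cite{Serre90} proved the upper bound, Hooley \cite{Hooley} and Guo \cite{Guo} proved the lower bound, and the asymptotic formula is \cite[th.~1.1]{LRS}. The table lists the asymptotic results closest to our subject.

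\begin{center}
\begin{tabular}{|p{5.2cm}|p{4.7cm}|p{3.9cm}|}
\hline
Family & Main tools & Authors\\ \hline
Diagonal conics & Character sums & Loughran--Rome--Sofos \cite{LRS}\\ \hline
Products of forms in many variables that are norms from a quadratic field & Circle method, large sieve & Destagnol--Lyczak--Sofos \cite{DLS}\\ \hline
The family $\pi_{\bm F}$ & Circle method, large sieve, character sums & Da Silva \cite{DaS}\\ \hline
Sums of symbols $(f_i,g_i)$ in many variables & Circle method, geometric-large sieve, character sums & Sofos \cite{Sofos}\\ \hline
\end{tabular}
\end{center}

\noindent The last of these does not cover $\pi_{\bm F}$, because the entries of the relevant symbol $(F_0F_2,F_1F_2)$ share a factor.

\begin{defin}
Let $\sigma(\bm F)$ be the dimension of the locus in $\mathbb C^{n+1}$ where the Jacobian matrix of $\bm F=(F_0,F_1,F_2)$ has rank less than $3$. We call $\bm F$ a Birch system if
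\[n+1-\sigma(\bm F)>12(d-1)2^{d-1}.\]
For $d=1$, this means that the three forms are linearly independent.
\end{defin}

\paragraph{Main result.}
The local density at the place $v$ is
\[c_v:=\mu_v\{\bm x\in\mathcal O_v^{n+1}:\vartheta_v(\bm F(\bm x))=1\}.\]

\begin{theorem}\label{main}
Let $\bm F$ be a Birch system of degree $d\geqslant1$. As $B\to\infty$,
\[N(\pi_{\bm F},B)=\bigl(c_{\bm F}+o(1)\bigr)\frac B{(\log B)^{3/2}},\qquad
c_{\bm F}:=\Bigl(\frac{n+1}{\pi d}\Bigr)^{3/2}\frac{c_\infty}{\zeta(n+1)}\prod_p\frac{c_p}{(1-1/p)^{3/2}}.\]
The product converges absolutely, and $c_{\bm F}=c_{\mathrm{LRS}}(\pi_{\bm F})$.
\end{theorem}

This is the theorem of Da Silva \cite[th.~1.7]{DaS}. It is stated there under the further assumptions that each $F_i=0$ is smooth and that $F_0=F_1=F_2=0$ is a complete intersection. We shall not need them. The constant is positive exactly when, for every $v$, some smooth fibre over $\PP^n(\Q_v)$ has a $\Q_v$-point.

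The proofs in \cite{LRS,DaS} first extract the square factors and the common factors of the coefficients. They then expand all the local conditions into a sum of Jacobi symbols in several variables, split this sum into ranges, and reassemble an Euler product from the two terms that survive. In \cite{DaS} this is done uniformly in progressions to a growing modulus, and sieve bounds dispose of the exceptional coefficients. The proof in \cite{Sofos} also relies on a growing modulus, a sieve and such an expansion.

Our proof extracts a single prime from a single coefficient at a time, and only one kind of character sum occurs. The modulus stays fixed. No coprimality or square-freeness is imposed at the small primes, so no sieve is needed, and no Euler factor has to be evaluated. We do not recover the error term of the intermediate result \cite[th.~4.2]{DaS}, which Theorem \ref{main} does not require.

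Several ingredients are borrowed. The use of Birch's theorem \cite{Birch} to pass from polynomial coefficients to independent ones comes from \cite{DS,DLS}, and it is also the strategy of \cite{DaS}. Combining the Siegel--Walfisz theorem with a bilinear estimate is the method of Heath-Brown \cite{HB} and of Friedlander and Iwaniec \cite{FI}. The convolution argument for Lemma \ref{mean} is a qualitative version of that for \cite[lemma~3.1]{DaS}. Frei and Sofos \cite{FS} exploit the vanishing of averages of the Hilbert symbol over $p$-adic units. Isolating the largest prime factor is a standard device. So is the use of reciprocity to dispense with one prime, as in \cite[ch.~III, th.~4]{Serre}.

\medskip
\noindent\textbf{Outline of the proof:} Section \ref{s2} evaluates \eqref{LRS} and is independent of the rest. Section \ref{s3} derives a mean value and a character sum bound from textbook results. The main argument is in Section \ref{s4}, where we determine how soluble diagonal conics are distributed in $\R^3\times\widehat\Z^3$. In Section \ref{s5} we test this distribution against Birch's singular integral and singular series.

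\section{The predicted constant}\label{s2}

\begin{prop}\label{constant}
For every Birch system $\bm F$, we have $\Delta=3/2$ and $c_{\mathrm{LRS}}(\pi_{\bm F})=c_{\bm F}$.
\end{prop}

\begin{proof}
\emph{The fibres.} Let $X\subset\PP^n$ be the open set where the Jacobian matrix has rank $3$. By Birch's condition, $n\geqslant2$ and $X$ contains every point of codimension at most two. On $X$, the hypersurfaces $D_i=\{F_i=0\}$ are smooth and cross transversally. Each $D_i$ is therefore geometrically integral, since two components would meet in codimension two. Define square classes in the function fields $\kappa(D_0),\kappa(D_1),\kappa(D_2)$ by
\[a_0=F_1/F_2,\qquad a_1=F_0/F_2,\qquad a_2=-F_0/F_1.\]
By transversality, $a_i$ has a simple zero along some divisor of $D_i\cap X$. Thus $a_i$ is ramified on $D_i\cap X$, and in particular it is not a square.

The fibre over the generic point of $D_i$ is a pair of conjugate lines, each defined over $\kappa(D_i)(\sqrt{a_i})$. All other fibres in codimension one are smooth conics. Hence $\delta_{D_i}=1/2$, all other $\delta_D$ equal $1$, and $\Delta=3/2$. Moreover, $Y$ is regular along all these fibres and above $F_0F_1F_2\ne0$. If $Y$ is singular elsewhere, \eqref{LRS} refers to a resolution of singularities, and this affects none of our computations.

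\emph{The Brauer group.} Residues commute with pull-back along components of multiplicity one. By our description of the fibres, a class $b$ is therefore subordinate if and only if its residue along each $D_i$ is trivial or equal to $a_i$, and its other residues vanish. The quaternion class $\alpha=(F_0/F_2,F_1/F_2)$ of the generic fibre is such a class, with residues $a_0,a_1,a_2$.

Let $b$ be subordinate. After adding $\alpha$ if necessary, we may assume that $b$ is unramified outside a single $D_i$. Since $D_i\cap X$ is smooth, purity \cite[\S3.7]{CTS} shows that the residue of $b$ along $D_i$ lies in $H^1(D_i\cap X,\Q/\Z)$. This residue cannot be the ramified class $a_i$, so $b\in\Br\PP^n=\Br\Q$. Thus $\Brsub(\PP^n,\pi_{\bm F})/\Br\Q$ has order $2$ and is generated by $\alpha$.

\emph{The Tamagawa volume.} The class $\alpha$ vanishes at every local point under a smooth soluble fibre, so orthogonality imposes no condition. In the chart $\bm x=x_0(1,\bm u)$, the local Tamagawa measure is $\mathrm d\bm u/\max(1,|u_1|_v,\dots,|u_n|_v)^{n+1}$, while $\mathrm d\bm x=|x_0|_v^n\dd x_0\dd\bm u$. The soluble locus in $\PP^n(\Q_v)$ therefore has measure $c_v\big/\int_{\mathcal O_v}|x_0|_v^n\dd x_0$. As the $D_i$ are geometrically integral, the virtual $L$-function that supplies the convergence factors is $\zeta(s)^{1-\Delta}=\zeta(s)^{-1/2}$, whose leading coefficient at $s=1$ is $1$. Hence
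\[\Tam(\pi_{\bm F})=\frac{n+1}2\,c_\infty\prod_p\Bigl(1-\frac1p\Bigr)^{-1/2}\,\frac{1-p^{-n-1}}{1-p^{-1}}\,c_p.\]
The product over $D$ in \eqref{LRS} equals $((n+1)/\pi d)^{3/2}$, and the result follows.
\end{proof}

\begin{rmk}
Formula $(2.2)$ of \cite{DaS} has $(n+1)^{1/2}$ in place of $(n+1)^{3/2}$. This is a misprint: the factors listed in the proof of that formula multiply to $c_{\bm F}$.
\end{rmk}

\section{Applications of the Selberg--Delange and Siegel--Walfisz theorems}\label{s3}

\paragraph{A mean value.}
We need only the following case of the Selberg--Delange theorem \cite[ch.~II.5]{Ten}:
\begin{equation}\label{SD}
\sum_{m\leqslant x}\tau_{1/2}(m)\sim\frac x{\sqrt{\pi\log x}}\qquad(x\to\infty).
\end{equation}

\begin{lemma}\label{mean}
For each prime $p$, let $f_p:\Z_p^3\to[0,1]$ depend only on the valuations of the three coordinates. Suppose that, for all but finitely many $p$, we have $f_p(\bm t)=1$ when $v_p(t_0t_1t_2)=0$ and $f_p(\bm t)=1/2$ when $v_p(t_0t_1t_2)=1$. Then, for every box $\mathcal K$,
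\[\lim_{T\to\infty}\frac{(\log T)^{3/2}}{T^3}\sum_{\bm t\in\Z^3\cap T\mathcal K}\ \prod_pf_p(\bm t)=\frac{\mu_\infty(\mathcal K)}{\pi^{3/2}}\prod_p\Bigl(1-\frac1p\Bigr)^{-3/2}\int_{\Z_p^3}f_p\dd\mu_p.\]
\end{lemma}

\begin{proof}
We may assume that $\mathcal K\subset(0,\infty)^3$. The Dirichlet series of $\prod_pf_p$ in three variables is $\prod_i\zeta(s_i)^{1/2}\prod_pG_p(p^{-s_0},p^{-s_1},p^{-s_2})$, where
\[G_p(z_0,z_1,z_2):=\prod_{i=0}^2(1-z_i)^{1/2}\sum_{k_0,k_1,k_2\geqslant0}f_p(p^{k_0},p^{k_1},p^{k_2})z_0^{k_0}z_1^{k_1}z_2^{k_2}.\]
The coefficients of $G_p$ are at most $8$ in modulus. For almost all $p$, the constant term is $1$ and the linear terms vanish. So $\prod_pG_p$ is a Dirichlet series, with coefficients $g(\bm b)$ say, that converges absolutely at $s_0=s_1=s_2=3/4$. The expression under the limit equals
\[\sum_{b_0,b_1,b_2\geqslant1}g(\bm b)\prod_{i=0}^2\Bigl(\frac{\sqrt{\log T}}T\sum_{m:\ b_im\in TI_i}\tau_{1/2}(m)\Bigr).\]
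By \eqref{SD}, the $i$th factor tends to $\mu_\infty(I_i)/(\sqrt\pi\,b_i)$. It is also $O(b_i^{-3/4})$ uniformly in $T$: use \eqref{SD} if $b_i\leqslant\sqrt T$, and $0\leqslant\tau_{1/2}\leqslant1$ otherwise. By dominated convergence, the limit is $\mu_\infty(\mathcal K)\pi^{-3/2}\prod_pG_p(1/p,1/p,1/p)$. This is the stated value, because the triples in $\Z_p^3$ with valuations $k_0,k_1,k_2$ have measure $(1-1/p)^3p^{-k_0-k_1-k_2}$.
\end{proof}

\paragraph{A character sum over primes.}
The next bound is due to Friedlander and Iwaniec \cite[lemma~2]{FI}. We include the standard short proof.

\begin{lemma}\label{bilinear}
Let $M,N\geqslant2$. If $(a_m)$ and $(b_r)$ are complex sequences bounded by $1$ and supported on odd square-free integers, then
\[\Sigma:=\sum_{m\leqslant M}\sum_{r\leqslant N}a_mb_r\leg mr\ll\frac{MN(\log MN)^2}{\min(M,N)^{1/6}}.\]
\end{lemma}

\begin{proof}
After fixing $m$ and $r$ modulo $4$, quadratic reciprocity allows us to assume that $N\leqslant M$. Below, $r$ and $r'$ are odd, square-free and at most $N$. H\"older's inequality gives
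\[|\Sigma|^3\leqslant N^2\sum_r\Bigl|\sum_{m\leqslant M}a_m\leg mr\Bigr|^3=N^2\sum_{k\leqslant M^3}a_k'\sum_rb_r'\leg kr,\]
for some $|a_k'|\leqslant\tau_3(k)$ and $|b_r'|=1$. By Cauchy's inequality,
\[|\Sigma|^6\ll N^4M^3(\log M)^8\sum_{r,r'}\Bigl|\sum_{k\leqslant M^3}\leg k{rr'}\Bigr|.\]
If $r\ne r'$, the character is non-principal and the inner sum has modulus at most $rr'\leqslant N^2$. The sum over $r,r'$ is thus at most $NM^3+N^4\leqslant2NM^3$, which suffices.
\end{proof}

From now on $T$ is large, $q$ is a fixed multiple of $8$, and
\[y:=\exp\sqrt{\log T}.\]
In a sum $\sum'_{\psi,h}$, the character $\psi$ runs over the Dirichlet characters modulo $q$, and $h\leqslant T^2$ runs over the positive square-free integers coprime to $q$. The pair with $\psi$ principal and $h=1$ is omitted.

\begin{lemma}\label{primes}
Uniformly for $y\leqslant x\leqslant T$ and intervals $J\subset[y,x]$, we have
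\[\sideset{}{'}\sum_{\psi,h}\frac1h\Bigl|\sum_{\ell\in J}\psi(\ell)\leg\ell h\Bigr|\ll_q\frac x{(\log T)^3}.\]
\end{lemma}

\begin{proof}
Put $L=(\log T)^{36}\leqslant(\log x)^{72}$. By the Siegel--Walfisz theorem \cite[ch.~22]{Dav}, the sum of a non-principal character of modulus at most $(\log x)^A$ over the primes in a subinterval of $[1,x]$ is $O_A(x/(\log x)^A)$. With $A=73$, this deals with the terms $h\leqslant L$.

The other terms fall into $O(\log T)$ ranges $N<h\leqslant2N$ with $L\leqslant N\leqslant T^2$. In each range, we replace the absolute values by coefficients $b_h$ of modulus $1$ and apply Lemma \ref{bilinear}. The range contributes $\ll_q xL^{-1/6}(\log T)^2=x/(\log T)^4$.
\end{proof}

\section{Distribution of the diagonal conics with a rational point}\label{s4}

We first recall the local solubility criterion \cite[ch.~III, th.~1]{Serre}. Let $p$ be odd, and write $t_i=p^{k_i}u_i$ with $u_i\in\Z_p^\times$. If $k_0,k_1,k_2$ have the same parity, then $\vartheta_p(\bm t)=1$. Otherwise there is exactly one pair of indices $\{a,b\}$ with $k_a\equiv k_b\pmod2$, and
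\begin{equation}\label{local}
\vartheta_p(\bm t)=\frac12\Bigl(1+\leg{\pm u_au_b}p\Bigr),
\end{equation}
with a sign that depends only on $\{a,b\}$.

In particular, $\int_{\Z_p^3}\vartheta_p\dd\mu_p=1-3/(2p)+O(p^{-2})$. The measure $\nu_p:=(1-1/p)^{-3/2}\vartheta_p\,\mu_p$ on $\Z_p^3$ thus has mass $1+O(p^{-2})$, and $\nu:=\bigotimes_p\nu_p$ is a finite measure on $\widehat\Z^3$.

\begin{theorem}\label{equi}
Let $W:\R^3\to\R$ be Riemann integrable with compact support, and let $\phi:\widehat\Z^3\to\R$ be continuous. Then
\[\lim_{T\to\infty}\frac{(\log T)^{3/2}}{T^3}\sum_{\bm t\in\Z^3}\vartheta_\Q(\bm t)W(\bm t/T)\phi(\bm t)=\frac2{\pi^{3/2}}\int_{\R^3}W\vartheta_\infty\dd\mu_\infty\int_{\widehat\Z^3}\phi\dd\nu.\]
\end{theorem}

The proof takes four steps.

\paragraph{Step 1: reductions.}
We may assume that $W,\phi\geqslant0$. We can then squeeze $W$ between step functions and $\phi$ between locally constant functions. By linearity, it is enough to treat the case where $W$ is the indicator function of a box $\mathcal K$, and $\phi$ is that of a residue class modulo a fixed multiple $q$ of $8$. Thus $\phi=\prod_p\phi_p$, where $\phi_p$ is the indicator function of a class modulo $q\Z_p$, and $\phi_p=1$ for $p\nmid q$.

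After rescaling $T$, we may assume that $\mathcal K\subset[-1,1]^3$. The function $\vartheta_\infty$ is constant on $\mathcal K$, and we may assume that it equals $1$, since otherwise both sides vanish. We take $T$ so large that $y>q$.

For $\bm t\in\Z^3\cap T\mathcal K$, write $\ell_j=P^+(t_j)$. Put
\[\mathcal G:=\{\bm t\in\Z^3\cap T\mathcal K:\ \ell_j>y\ \text{ and }\ \ell_j^2\nmid t_0t_1t_2\ \text{ for }j=0,1,2\}.\]
The number of positive integers $m\leqslant T$ with $P^+(m)\leqslant y$ is $\ll T\exp(-\log T/(2\log y))=Ty^{-1/2}$, by \cite[th.~III.5.1]{Ten}. Hence the number of triples outside $\mathcal G$ is
\begin{equation}\label{bad}
\ll T^3y^{-1/2}+T^3\sum_{\ell>y}\ell^{-2}\ll\frac{T^3}{(\log T)^2}.
\end{equation}

\paragraph{Step 2: averaging the local conditions.}
Define functions $f_{p,0},\dots,f_{p,3}:\Z_p^3\to[0,1]$ by
\[f_{p,0}:=\phi_p\vartheta_p,\qquad f_{p,j+1}(\bm t):=\int_{\Z_p^\times}f_{p,j}(u\cdot_j\bm t)\dd^\times u\qquad(j=0,1,2),\]
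where $\mathrm d^\times u$ is the Haar probability measure. These four functions have the same integral over $\Z_p^3$, and $f_{p,3}$ depends only on the valuations of the coordinates.

\begin{lemma}\label{shape}
Let $\bm t\in\Z_p^3$ have non-zero coordinates, and let $\{i,j,k\}=\{0,1,2\}$.
\begin{enumerate}
\item[(a)] If $p\mid q$, the function $u\mapsto f_{p,j}(u\cdot_j\bm t)$ on $\Z_p^\times$ depends only on $u$ modulo $q\Z_p$.
\item[(b)] If $p\nmid q$, this function is either constant or of the form $\frac12\bigl(1\pm(\frac up)\bigr)$. The second case occurs only if $p\mid t_it_k$.
\item[(c)] Let $p\nmid q$. If $v_p(t_0t_1t_2)=0$, then $f_{p,0}(\bm t)=\dots=f_{p,3}(\bm t)=1$. If $v_p(t_0t_1t_2)=1$, then $f_{p,2}(\bm t)=f_{p,3}(\bm t)=1/2$, and also $f_{p,1}(\bm t)=1/2$ provided that $p\nmid t_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p\mid q$, every element of $1+q\Z_p$ is a square. Multiplying a coordinate by such an element changes neither $\vartheta_p$ nor $\phi_p$, which gives (a).

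Let $p\nmid q$, and fix the three valuations. If they have the same parity, all four functions equal $1$. Otherwise $f_{p,0}$ is given by \eqref{local}. Averaging over the coordinate $a$ or $b$ turns this expression into the constant $1/2$, and averaging over the remaining coordinate leaves it unchanged. The expression involves $u_j$ only if $j\in\{a,b\}$, and in that case $v_p(t_it_k)$ is odd. This gives (b) and (c).
\end{proof}

\paragraph{Step 3: leaving out one prime.}
For $0\leqslant j\leqslant3$, put
\[\Sigma_j:=\sum_{\bm t\in\mathcal G}\ \prod_{p\ne\ell_0}f_{p,j}(\bm t).\]
By Hilbert's product formula, a smooth conic cannot be insoluble at exactly one place. The Hasse--Minkowski theorem therefore gives $\vartheta_\Q(\bm t)=\prod_{p\ne\ell_0}\vartheta_p(\bm t)$ for $\bm t\in\mathcal G$. On the other hand, $f_{\ell_0,3}(\bm t)=1/2$ by Lemma \ref{shape}(c). Hence
\[\Sigma_0=\sum_{\bm t\in\mathcal G}\vartheta_\Q(\bm t)\phi(\bm t),\qquad\Sigma_3=2\sum_{\bm t\in\mathcal G}\prod_pf_{p,3}(\bm t).\]
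By \eqref{bad}, $\Sigma_0$ differs from the sum in Theorem \ref{equi} by $O(T^3/(\log T)^2)$. By \eqref{bad} and Lemma \ref{mean},
\[\lim_{T\to\infty}\frac{(\log T)^{3/2}}{T^3}\,\Sigma_3=\frac{2\mu_\infty(\mathcal K)}{\pi^{3/2}}\prod_p\int_{\Z_p^3}\phi_p\dd\nu_p,\]
which is the limit we want. It remains to prove that
\begin{equation}\label{step}
\Sigma_j-\Sigma_{j+1}\ll_q\frac{T^3}{(\log T)^2}\qquad(j=0,1,2).
\end{equation}

\paragraph{Step 4: summing over the largest prime factor.}
Fix $j$, and let $i,k$ be the other two indices. Write each $\bm t\in\mathcal G$ as $\ell\cdot_j\bm s$ with $\ell=\ell_j$, and put $m=s_j$, so that $0<|m|\leqslant T/y$. Fix a triple $\bm s$ that arises in this way. The primes $\ell$ that occur with it are exactly those that do not divide $s_is_k$ and lie in the interval
\[J_m:=\{x\in\R:\ x>\max(y,P^+(m)),\ xm\in TI_j\}\subset[y,T/|m|].\]
Note that this interval does not depend on $s_i$ or $s_k$.

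Let $\mathcal P$ be the set of prime factors of $qs_0s_1s_2$, from which we remove $\ell_0=P^+(s_0)$ if $j\ne0$. This set depends only on $\bm s$, and it does not contain $\ell$. By Lemma \ref{shape}(c), the contributions of $\bm t$ to $\Sigma_j$ and to $\Sigma_{j+1}$ are respectively
\begin{equation}\label{two}
\lambda\prod_{p\in\mathcal P}f_{p,j}(\ell\cdot_j\bm s)\qquad\text{and}\qquad\lambda\prod_{p\in\mathcal P}f_{p,j+1}(\bm s).
\end{equation}
Here $\lambda$ accounts for the prime $p=\ell$. If $j=0$ this prime is left out and $\lambda=1$; otherwise $\lambda=1/2$.

Let $r$ be the product of the primes $p\in\mathcal P$, $p\nmid q$, for which the second case of Lemma \ref{shape}(b) occurs at $\bm s$. Then $r\mid s_is_k$. Using Lemma \ref{shape}(a) and (b), we expand each factor of the first expression in \eqref{two} in characters evaluated at $\ell$. That expression becomes
\[\sum_{\psi\bmod q}\ \sum_{h\mid r}c_{\bm s}(\psi,h)\,\psi(\ell)\leg\ell h,\qquad\text{with}\quad|c_{\bm s}(\psi,h)|\leqslant\frac1{\tau(r)}\leqslant\frac1{\tau(h)}.\]
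The term with $\psi$ principal and $h=1$ is obtained by replacing every factor by its mean over $\Z_p^\times$. It is therefore exactly the second expression in \eqref{two}. Summing the other terms over $\ell$ and $\bm s$, we get
\[|\Sigma_j-\Sigma_{j+1}|\leqslant\sum_{\bm s}\ \sideset{}{'}\sum_{\substack{\psi,h\\ h\mid s_is_k}}\frac1{\tau(h)}\biggl(\Bigl|\sum_{\ell\in J_m}\psi(\ell)\leg\ell h\Bigr|+O(\log T)\biggr),\]
where the term $O(\log T)$ pays for restoring the primes $\ell$ that divide $s_is_k$.

A given $h$ divides $s_is_k$ for at most $\tau(h)T^2/h$ pairs $(s_i,s_k)$. Lemma \ref{primes}, applied with $x=T/|m|$, now gives
\[\Sigma_j-\Sigma_{j+1}\ll_qT^2\sum_{0<|m|\leqslant T/y}\Bigl(\frac T{|m|(\log T)^3}+(\log T)^2\Bigr)\ll\frac{T^3}{(\log T)^2}.\]
This proves \eqref{step}, and with it Theorem \ref{equi}.\qed

\section{Proof of Theorem \ref{main}}\label{s5}

Let $R_P(\bm t)$ be the number of $\bm x\in\Z^{n+1}\cap[-P,P]^{n+1}$ with $\bm F(\bm x)=\bm t$. We first put Birch's theorem in a convenient form. In this section, implied constants may depend on $\bm F$.

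\begin{lemma}\label{birch}
Let $\bm F$ be a Birch system. For every place $v$, the image under $\bm F$ of the measure $\mu_v$ on $\mathcal O_v^{n+1}$ has a density $\rho_v$, and these densities have the following properties.
\begin{enumerate}
\item[(i)] The function $\rho_\infty$ is Riemann integrable with compact support.
\item[(ii)] Each $\rho_p$ is continuous on $\Z_p^3$, and $\sum_p\sup_{\Z_p^3}|\rho_p-1|<\infty$.
\item[(iii)] Put $\mathfrak S=\prod_p\rho_p$. There is a $\delta>0$ such that, for $P\geqslant1$,
\[\sum_{\bm t\in\Z^3}\bigl|R_P(\bm t)-P^{n+1-3d}\rho_\infty(\bm t/P^d)\,\mathfrak S(\bm t)\bigr|\ll P^{n+1-\delta}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $d\geqslant2$. Cut $[-1,1]^{n+1}$ into $2^{n+1}$ unit cubes, and let $\mathcal B$ be one of them. For $\bm a\in\Z^3$ with $\gcd(\bm a,k)=1$ and for $\bm\gamma\in\R^3$, put
\[S(\bm a/k):=k^{-n-1}\sum_{\bm x\bmod k}\mathrm e(\bm a\cdot\bm F(\bm x)/k),\qquad I(\bm\gamma):=\int_{\mathcal B}\mathrm e(\bm\gamma\cdot\bm F(\bm x))\dd\bm x.\]
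Birch \cite[\S5 and th.~1]{Birch} proves the following, for some $\delta\in(0,1)$. We have $S(\bm a/k)\ll k^{-4-\delta}$ and $I(\bm\gamma)\ll(1+|\bm\gamma|)^{-3-\delta}$. Moreover, uniformly in $\bm t\in\Z^3$, the number of integer solutions of $\bm F(\bm x)=\bm t$ in $P\mathcal B$ is
\[P^{n+1-3d}\biggl(\sum_{\bm\beta\in(\Q/\Z)^3}S(\bm\beta)\mathrm e(-\bm\beta\cdot\bm t)\int_{\R^3}I(\bm\gamma)\mathrm e(-\bm\gamma\cdot\bm t/P^d)\dd\bm\gamma+O(P^{-\delta})\biggr).\]

The series and the integral converge absolutely. By Fourier inversion, the image of $\mu_\infty|_{\mathcal B}$ has a continuous density, and the integral is its value at $\bm t/P^d$. By Fourier inversion on $\Z_p^3$, the terms of the series with $\bm\beta$ of $p$-power order add up to a continuous density $\rho_p$, and (ii) follows from absolute convergence. By the Chinese remainder theorem, the whole series equals $\prod_p\rho_p(\bm t)$. To obtain (iii), we sum over the cubes and over the $O(P^{3d})$ relevant triples $\bm t$. The overlaps of the dilated cubes contain only $O(P^n)$ integer points.

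Now let $d=1$. Choose coordinates $(\bm u,\bm w)\in\Z^3\times\Z^{n-2}$ on $\Z^{n+1}$ in which $\bm F=A\bm u$, where $A$ is an integer matrix with $\det A\ne0$. Let $V(\bm u)$ be the volume of the slice of $[-1,1]^{n+1}$ above $\bm u$; if $n=2$, a point has volume $1$. The function $V$ is bounded, compactly supported and piecewise polynomial. The densities are
\[\rho_\infty(\bm t)=|\det A|^{-1}V(A^{-1}\bm t),\qquad\rho_p=|\det A|_p^{-1}\,\mathbf 1_{A\Z_p^3},\]
and they satisfy (i) and (ii). Both $R_P$ and $\mathfrak S$ vanish on $\Z^3\smallsetminus A\Z^3$. For $\bm u\in\Z^3$, counting lattice points in a convex slice gives $R_P(A\bm u)=P^{n-2}V(\bm u/P)+O(P^{n-3})$. This proves (iii) with $\delta=1$.
\end{proof}

\paragraph{Conclusion.}
By (ii), the product $\mathfrak S=\prod_p\rho_p$ converges uniformly on $\widehat\Z^3$. It is therefore continuous, and $\int\mathfrak S\dd\nu=\prod_p\int\rho_p\dd\nu_p$. The latter product converges absolutely, by (ii) and because $\nu_p$ has mass $1+O(p^{-2})$. By the definition of the densities,
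\[\int_{\R^3}\rho_\infty\vartheta_\infty\dd\mu_\infty=c_\infty,\qquad\int_{\Z_p^3}\rho_p\dd\nu_p=\frac{c_p}{(1-1/p)^{3/2}}.\]
Put $M(P):=\sum_{\bm t}\vartheta_\Q(\bm t)R_P(\bm t)$. We use (iii), and then Theorem \ref{equi} with $T=P^d$, $W=\rho_\infty$ and $\phi=\mathfrak S$. This gives
\begin{equation}\label{affine}
M(P)=\bigl(C+o(1)\bigr)\frac{P^{n+1}}{(\log P)^{3/2}},\qquad C:=\frac{2c_\infty}{(\pi d)^{3/2}}\prod_p\frac{c_p}{(1-1/p)^{3/2}}.
\end{equation}

Finally, take $P=B^{1/(n+1)}$. The product $F_0F_1F_2$ vanishes at $O(P^n)$ integer points of $[-P,P]^{n+1}$, and $\vartheta_\Q(\bm F(\bm x))$ is unchanged when $\bm x$ is scaled. M\"obius inversion therefore gives
\[N(\pi_{\bm F},B)=\frac12\sum_{k\leqslant P}\mu(k)M(P/k)+O(P^n).\]
The terms with $k>\log P$ contribute $O(P^{n+1}/(\log P)^n)$, which is negligible because $n\geqslant2$. Applying \eqref{affine} to the other terms, we find that
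\[N(\pi_{\bm F},B)=\Bigl(\frac C{2\zeta(n+1)}+o(1)\Bigr)\frac{P^{n+1}}{(\log P)^{3/2}}=\bigl(c_{\bm F}+o(1)\bigr)\frac B{(\log B)^{3/2}}.\]
Together with Proposition \ref{constant}, this proves Theorem \ref{main}.\qed

\end{document}
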